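# THE EXPLICIT FORMULA FOR RANKIN–SELBERG L-FUNCTIONS AND THE CONDUCTOR OPERATOR OF A PAIR

Claude

*Autonomous unpublished manuscript*

Haran and Burnol showed that each local term of the Explicit Formula for a Hecke $L$-function is an additive convolution with the Fourier transform of $-\log|y|$. We extend this to the Rankin–Selberg $L$-functions of all pairs of general linear groups over a number field. The kernel is now the Fourier transform of $-\log|\det(x,x\xi,\dots,x\xi^{n-1})|$. It serves for all representations and all places, and the Ramanujan conjecture is not assumed. We then analyze the associated conductor operator. For $GL_{n+1}\times GL_n$ it is an exact quantization of the logarithm of a resultant, and its spectral function is minus the logarithmic derivative of the Rankin–Selberg gamma factor. This also gives an integral formula for conductors of pairs.

**TABLE OF CONTENTS**

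A. Introduction
B. Necessary facts from Rankin–Selberg theory
C. The Explicit Formula for pairs
D. Fourier transform of $-\log|\Delta|$
E. Additive convolution and the conductor operator
F. Spectral analysis and the conductor of a pair
G. Leaving the tempered spectrum
H. Proof of the Explicit Formula
I. Notes
References

## A. Introduction

Weil [We52] found that the terms of the Explicit Formula for a Hecke character $\chi$ come from the completions $K_\nu$ of the number field. Haran [Ha90], for the Riemann zeta function, and Burnol [Bu99, Theorem C1], for every $\chi$, gave them a single shape:
$$\sum_{\rm poles}\widehat g-\sum_{\rm zeros}\widehat g=\sum_\nu (G_\nu*F_\nu)(1).$$
Here $F_\nu(x)=g(|x|)\chi_\nu^{-1}(x)$, the convolution is additive, and $G_\nu$ is the Fourier transform of $-\log|y|$. Burnol explained this through his conductor operator $\log|x|+\log|y|$; see also [Bu00a]. He later carried the local analysis over to Hamilton's quaternions [Bu00b]. Connes [Co99] obtained the abelian local terms from a trace formula, and Weil [We72] treated Artin–Hecke $L$-functions on the Weil group. For automorphic $L$-functions of higher degree, the formula is usually written with three kinds of terms, coming from Euler factors, from the conductor, and from Euler's Gamma function [RS96].

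We show that one kernel accounts for all of these terms, for every Rankin–Selberg $L$-function, and in particular for the standard $L$-functions of $GL_n$. The variable $y$ is replaced by the polynomial
$$\Delta(\xi,x)=\det\begin{pmatrix}x\xi^{n-1}\\ \vdots\\ x\xi\\ x\end{pmatrix}$$
in an $n\times n$ matrix $\xi$ and a row vector $x$. Let $\mathcal G_\nu$ be the Fourier transform of $-\log|\Delta|_\nu$. For a pair $(\pi,\sigma)$ on $GL_{n+1}\times GL_n$, the result (Theorem C1) reads
$$\sum_{\rm poles}\widehat g-\sum_{\rm zeros}\widehat g=\sum_\nu\int_{|\det h|_\nu=1}(\mathcal G_\nu*W_{\pi_\nu})\begin{pmatrix}h&\\&1\end{pmatrix}W_{\sigma_\nu}(h)\,dh ,$$
where the two Whittaker functions are adapted to $g$. The same kernel works for $GL_n\times GL_n$, and there the case $n=1$ is Burnol's theorem. All other ranks follow (Corollary C2).

The conductor operator becomes
$$H=\log|\Delta(\xi,x)|+\log|\Delta(\xi^\top,y^\top)| .$$
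For $GL_{n+1}$, its symbol is $\log|\mathrm{Res}\,\zeta|$, where $\mathrm{Res}\,\zeta$ is the resultant of the characteristic polynomials of $\zeta=\left(\begin{smallmatrix}\xi&y\\x&*\end{smallmatrix}\right)$ and of $\xi$. The orbit method of Nelson and Venkatesh [NV21] relates this resultant asymptotically to the analytic conductor. We obtain an identity, valid at every place: $H$ commutes with $GL_n$ and has the spectral function
$$H(s,\pi\times\sigma)=-\frac{\partial}{\partial s}\log\gamma(s,\pi\times\sigma),\qquad s=\tfrac12 .$$

Two points have no abelian counterpart. First, one must show that convolution with $-\mathcal G_\nu$ is exactly multiplication by $\log|\det|$ in a Kirillov model (Sections D and E). Second, for all that is known, a local $L$-factor may have poles on or to the right of the critical line. The local term is then not given by the usual integral along that line. We prove that the formula nevertheless holds, with absolutely convergent integrals (Sections G and H).

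## B. Necessary facts from Rankin–Selberg theory

Let $F=K_\nu$, with module $|\cdot|$, Tate's additive character $\psi$, and self-dual additive measures. At a finite place, $q$ is the cardinality of the residue field.

Let $G=GL_n(F)$. Let $N$, $Q$, $U$ be its upper unipotent, lower triangular and standard maximal compact subgroups. For $h\in G$ write $|h|=|\det h|$ and $\|h\|=\max|h_{ij}|$. In any size, $w$ is the antidiagonal permutation matrix, and $\psi(z)=\psi(\sum z_{i,i+1})$ for $z$ upper unipotent. The standard row vectors are $e_1,\dots,e_n$.

In the Iwasawa decomposition $h=zak$, we take the diagonal entries $a_i$ to be positive reals or powers of a uniformizer. Put
$$\alpha_i=a_i/a_{i+1}\ (i<n),\quad \alpha_n=a_n,\quad \langle a\rangle=\prod_{i\le n}(1+|\alpha_i|),\quad \delta(a)=\prod_{i<j}|a_i/a_j| .$$
The invariant measure on $N\backslash G$ is $\delta(a)^{-1}d^\times a\,dk$. Let $L^2(\psi)$ be the space of functions with $f(zh)=\psi(z)f(h)$ which are square integrable on $N\backslash G$. Let $\mathcal D(\psi)$ be the subspace of smooth functions with compact support modulo $N$.

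The group $P\subset GL_{n+1}(F)$ of matrices $p=\left(\begin{smallmatrix}t&b\\0&1\end{smallmatrix}\right)$ contains $G$. It acts unitarily on $L^2(\psi)$ by
$$R(p)f(h)=\psi(e_nhb)f(ht),$$
and similarly on $L^2(\overline\psi)$. It is open in the affine space $1+\mathfrak p$, where $\mathfrak p$ consists of the matrices $X=\left(\begin{smallmatrix}Y&b\\0&0\end{smallmatrix}\right)$.

We use the weights
$$\omega(h)=\max_{0\le j\le n}|a_{n-j+1}\cdots a_n|,\qquad \Omega(h)=\omega(h)^2/|h| .$$
One has $\Omega(h)\ge\max(|h|,|h|^{-1})$ and $\Omega(wh^{-\top})=\Omega(h)$. The $j$-th term in $\omega$ is the size of the exterior product of the last $j$ rows of $h$. Up to sign, the minors of $t^{-1}$ are minors of $t$ divided by $\det t$. Hence
$$\omega(ht^{-1})\ll\omega(h)\,|t|^{-1}(1+\|t\|)^n. \tag{1}$$

Local representations will be irreducible, unitary and generic. Such a $\sigma$ is an induced representation $\delta_1|\cdot|^{b_1}\times\dots\times\delta_r|\cdot|^{b_r}$, with the $\delta_i$ in the discrete series, the $b_i$ real, and $\theta(\sigma)=\max|b_i|<\frac12$. It is tempered when $\theta(\sigma)=0$. Products of tempered representations are irreducible and tempered.

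**Growth** ([BP18, §2], [Wa92, 15.2]). A smooth Whittaker function $W$ of $\sigma$ satisfies, for all $\varepsilon,M>0$,
$$W(ak)\ll\delta(a)^{1/2}\prod_{i\le n}\max(|a_i|,|a_i|^{-1})^{\theta(\sigma)+\varepsilon}\prod_{i<n}(1+|\alpha_i|)^{-M}.$$
At an infinite place the constant is a continuous seminorm of $W$. At a finite place the $|\alpha_i|$, $i<n$, are bounded on the support. Since $\prod_i\max(1,|a_i|)\le\omega(a)\prod_{i<n}(1+|\alpha_i|)^n$, we get
$$\Omega^{-\beta}W\in L^2\qquad(\beta>\theta(\sigma)). \tag{2}$$

**The two Kirillov models.** Let $\pi$ be a representation of $GL_m(F)$, with $m=n+1$ or $m=n$, and let $v\mapsto W_v$ be its $\psi$-Whittaker model. We define a space $V$, with Hilbert completion $\mathcal H$, carrying unitary actions $\rho$ of $P$ and of $P^\top$ which agree on $G$.

If $m=n+1$, then $V$ is the space of smooth vectors of $\pi$, $\rho=\pi$, and
$$\kappa v(h)=W_v(\mathrm{diag}(h,1)),\qquad \kappa^\vee v(h)=W_v(w\,\mathrm{diag}(h^{-\top},1)).$$

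If $m=n$, then $V$ is the space of Schwartz–Bruhat functions on $F^n$ with values in the smooth vectors of $\pi$. With $\widetilde v(y)=\int v(x)\psi(-xy^\top)dx$, put
$$\rho\left(\begin{smallmatrix}t&b\\0&1\end{smallmatrix}\right)v(x)=\psi(xb)|t|^{1/2}\pi(t)v(xt),\qquad \rho\left(\begin{smallmatrix}t&0\\c&1\end{smallmatrix}\right)v(x)=|t|^{1/2}\pi(t)v(xt+c),$$
$$\kappa v(h)=|h|^{1/2}W_{v(e_nh)}(h),\qquad\kappa^\vee v(h)=|h|^{1/2}W_{\widetilde v(e_nh)}(wh^{-\top}).$$

In both cases
$$\kappa\rho(p)=R(p)\kappa,\qquad\kappa^\vee\rho(p^{-\top})=R(p)\kappa^\vee\qquad(p\in P),$$
and the growth estimate gives
$$\kappa v(ak),\ \kappa^\vee v(ak)\ll\delta(a)^{1/2}|a|^{1/2-\theta(\pi)-\varepsilon}\langle a\rangle^{-M}. \tag{3}$$

With a suitable normalization of the scalar product, $\kappa$ and $\kappa^\vee$ extend to unitary maps of $\mathcal H$ onto $L^2(\psi)$ and $L^2(\overline\psi)$ ([JS81], [Be84], [Ba03]). The images of $V$ contain $\mathcal D(\psi)$ and $\mathcal D(\overline\psi)$ ([GK75], [Ja10], [Ke15]). These references treat $m=n+1$. For $m=n$, apply them to $\pi$ on each fibre of the map $h\mapsto e_nh$ from $N\backslash G$ to $F^n\setminus\{0\}$. We put $V_0=\kappa^{-1}\mathcal D(\psi)$.

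**The functional equation** ([JPSS83], [Ja09]). For a $\overline\psi$-Whittaker function $W$ of a representation $\sigma$ of $G$, put
$$\Psi(s,f,W)=\int_{N\backslash G}f(h)W(h)|h|^{s-1/2}dh,\qquad Jf(h)=f(wh^{-\top}).$$
Let $L(s)$ and $\epsilon(s)$ be the local factors of $\pi\times\sigma$. Put $L^\vee(s)=\overline{L(\overline s)}$, $\gamma(s)=\epsilon(s)L^\vee(1-s)/L(s)$ and $\theta=\theta(\pi)+\theta(\sigma)$. For $v\in V$ and $\theta<\mathrm{Re}\,s<1-\theta$,
$$\Psi(s,J\kappa^\vee v,W)=\pm\gamma(s)\,\Psi(s,\kappa v,W). \tag{4}$$
Both integrals converge absolutely, by (2) and (3). The sign depends only on the values of the central characters at $-1$.

At a finite place, $L(s)$ is a product of at most $mn$ factors $(1-\lambda q^{-s})^{-1}$ with $|\lambda|\le q^\theta$. Also $\epsilon(s)=\epsilon(\frac12)q^{\mathfrak f(1/2-s)}$, where $\mathfrak f\ge0$ is the conductor exponent of the pair plus $mn$ times the exponent of the different.

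At an infinite place, $L(s)$ is a product of at most $2mn$ factors $\Gamma_{\mathbb R}(s+\mu)$ with $\mathrm{Re}\,\mu\ge-\theta$, and $\epsilon$ is constant.

In all cases $|\epsilon(\frac12)|=1$, and $L$ and $\epsilon$ are multiplicative in the factors $\delta_i|\cdot|^{b_i}$ of $\pi$.

**The Whittaker–Plancherel theorem** ([Wa92, Ch. 15], [SV17, §6.3], [BP21, §2]). The map sending $f\in\mathcal D(\psi)$ to the family of functionals $\Psi(\frac12,f,\cdot)\in\sigma^\vee$ extends to a unitary equivalence of $L^2(\psi)$ with a multiplicity-free direct integral $\int\sigma^\vee d\sigma$ over the tempered dual of $G$. By (2) and density, the transform of $f$ is still given by $\Psi(\frac12,f,\cdot)$ whenever $\Omega^\varepsilon f\in L^2$ for some $\varepsilon>0$.

## C. The Explicit Formula for pairs

Let $\pi$ and $\sigma$ be automorphic representations of $GL_m$ and $GL_n$ over $K$, with $m\in\{n,n+1\}$. Each is assumed to be unitary cuspidal, or an isobaric sum of such representations. Let $g$ be smooth with compact support on $(0,\infty)$, and let $\widehat g(s)=\int g(u)u^s\,du/u$.

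Let $Z(g)$ be the sum of $\widehat g$ over the poles of the complete $L$-function of $\pi\times\sigma$, minus the sum over its zeros, with multiplicities. The Euler product, the functional equation and the usual contour integration ([Cog04], [RS96]) give $Z(g)=\sum_\nu Z_\nu(g)$, with
$$Z_\nu(g)=-\frac1{2\pi i}\int_{(2)}\widehat g(s)\frac{L_\nu'}{L_\nu}(s)\,ds+\frac1{2\pi i}\int_{(-1)}\widehat g(s)\Big(\frac{\epsilon_\nu'}{\epsilon_\nu}(s)-\frac{(L_\nu^\vee)'}{L_\nu^\vee}(1-s)\Big)ds. \tag{5}$$
Only finitely many terms are nonzero. We now fix $\nu$ and define the ingredients of the new expression for $Z_\nu(g)$.

*Test pairs.* Let $d^*u$ be $du/u$ at an infinite place, and the counting measure on $q^{\mathbb Z}$ at a finite place. Disintegrate $\int_{N\backslash G}=\int d^*u\int_{|h|=u}$. A test pair for $g$ consists of a vector $v\in V_0$ and a $\overline\psi$-Whittaker function $W$ of $\sigma_\nu$ such that
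$$\int_{|h|=u}\kappa v\cdot W=u^{1/2}g(u)\qquad(u\in|F^\times|).$$
Test pairs exist. Choose $W$ which does not vanish identically on any slice $|h|=u$ with $u\in\mathrm{supp}\,g$. This is possible because there are finitely many such slices at a finite place, while at an infinite place the centre permutes the slices transitively. Choose $0\le\chi\in C_c^\infty(N\backslash G)$ with $I(u)=\int_{|h|=u}\chi|W|^2>0$ on these slices. Then take $\kappa v=\chi\overline W\,|h|^{1/2}g(|h|)/I(|h|)$.

*The kernel.* For a Schwartz–Bruhat function $\Phi$ on $1+\mathfrak p$, put
$$\widetilde\Phi(\xi,x)=\int_{\mathfrak p}\Phi(1+X)\,\psi(-\mathrm{tr}\,\xi Y-xb)\,dX,\qquad \mathcal G(\Phi)=-\int\log|\Delta(\xi,x)|\,\widetilde\Phi(\xi,x)\,d\xi\,dx .$$
As a tempered distribution in $X$, $\mathcal G$ is real and even, because $\log|\Delta|$ is.

*The convolution.* We define $\mathcal G*v=\int\mathcal G(X)\,\rho(1+X^\top)v\,dX$ as a weak integral. Call $v'\in V$ admissible for $v$ if
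$$\Phi(p)=\eta(\det p)\,\langle\rho(p^\top)v,v'\rangle$$
is a Schwartz–Bruhat function on $1+\mathfrak p$ for every $\eta\in C_c^\infty(F^\times)$. We require $\langle\mathcal G*v,v'\rangle=\mathcal G(\Phi)$ for all admissible $v'$ and all $\eta$ with $\eta(1)=1$. Theorem E2 shows that exactly one vector $\mathcal G*v\in\mathcal H$ has this property.

**Theorem C1:** *Choose at each place any test pair $(v_\nu,W_\nu)$ for $g$. Then*
$$Z(g)=\sum_\nu\int_{|h|_\nu=1}\kappa(\mathcal G_\nu*v_\nu)\cdot W_\nu .$$
*More precisely, at every place the integrand is smooth, the integral converges absolutely, and its value is $Z_\nu(g)$.*

**Corollary C2:** *The Explicit Formula has this form for every pair of unitary cuspidal representations $\pi_1$ of $GL_{d_1}$ and $\pi_2$ of $GL_{d_2}$.*

**Proof (of Corollary):** The isobaric sums $\pi_1^{\boxplus d_2}$ and $\pi_2^{\boxplus d_1}$ have the same rank $d_1d_2$. Their $L$-function is $L(s,\pi_1\times\pi_2)^{d_1d_2}$. Apply the theorem to them with the test function $g/d_1d_2$. ∎

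**Note:** Take $m=n=1$ and $\sigma=1$, so that $\pi$ is a Hecke character. Then $\Delta=x$, and $\mathcal G_\nu*v$ is the ordinary convolution $G_\nu*v$ on $K_\nu$. The test pair $v=F_\nu$, $W=1$ gives $(G_\nu*F_\nu)(1)$, which is Theorem C1 of [Bu99].

The rest of the paper is local.

## D. Fourier transform of $-\log|\Delta|$

Let $N^+\subset P$ be the upper unipotent subgroup of $GL_{n+1}(F)$. The letters $c_1,c_2$ denote positive constants which depend only on the measures.

**Theorem D1:** *For a Schwartz–Bruhat function $\Phi$ on $1+\mathfrak p$, and for $\ell=1$ or $\ell=\log$,*
$$\int\ell(|\Delta|)\,\widetilde\Phi\,d\xi\,dx=c_1\int_{N\backslash G}\ell(|h|)\Big(\int_{N^+}\Phi(h^{-1}zh)\overline\psi(z)\,dz\Big)dh .$$
*In particular, $\mathcal G(\Phi)$ depends only on the values of $\Phi$ at unipotent matrices.*

**Proof:** Let $G$ act on the right by $(\xi,x)h=(h^{-1}\xi h,xh)$. Let $\mathcal K(\xi,x)$ be the matrix with rows $x\xi^{n-1},\dots,x$. Then $\mathcal K((\xi,x)h)=\mathcal K(\xi,x)h$.

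By induction on the rows, the set $\Sigma=\mathcal K^{-1}(N)$ is defined by
$$x=e_n,\qquad e_i\xi\in e_{i-1}+\mathrm{span}(e_i,\dots,e_n)\quad(2\le i\le n).$$
So $\Sigma$ is the affine space of those linear forms $\mathrm{tr}\,\xi Y+xb$ on $\mathfrak p$ which restrict to $\sum X_{i,i+1}$ on the strictly upper triangular matrices. The Fourier transform of $\Phi(h^{-1}\cdot h)$ is $\zeta\mapsto|h|\widetilde\Phi(\zeta h)$. Fourier inversion along $\Sigma$ therefore gives
$$|h|\int_\Sigma\widetilde\Phi(\zeta h)\,d\zeta=\int_{N^+}\Phi(h^{-1}zh)\overline\psi(z)\,dz .$$

The map $(\zeta,h)\mapsto\zeta h$ is an isomorphism of varieties from $\Sigma\times Q$ onto the Zariski open set $\mathcal K^{-1}(NQ)$. Its Jacobian at $(\zeta,1)$ is a polynomial in $\zeta$ without zeros over the algebraic closure, hence a constant. The action of $h$ multiplies $d\xi\,dx$ by $|h|$. Thus $d\xi\,dx=c_1|h|\,d\zeta\,dh$, where $dh$ is the right Haar measure of $Q$, that is, the invariant measure of $N\backslash G$. Since $\Delta(\zeta h)=\det h$ for $\zeta\in\Sigma$, Fubini's theorem concludes. ∎

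The integral identity in the next lemma is known; see [LM15, §4].

**Lemma D2:** *For $f_1,f_2\in\mathcal D(\psi)$, the function $\varphi(p)=\langle R(p)f_1,f_2\rangle$, extended by zero, is Schwartz–Bruhat on $1+\mathfrak p$. For fixed supports it depends continuously on $(f_1,f_2)$, and*
$$\int_{N^+}\varphi(z)\overline\psi(z)\,dz=c_2f_1(1)\overline{f_2(1)}.$$

**Proof:** We use induction on $n$, the case $n=0$ being trivial. Let $P'\subset G$ be the stabilizer of $e_n$. It is the group $P$ for $n-1$, and we write $R'$ for its representation. For $x\ne0$ choose $h_x\in G$ with last row $x$. Define $f_i^x(p')=|p'h_x|^{-1/2}f_i(p'h_x)$ on $P'$.

Integration over the fibres of $h\mapsto e_nh$ gives, up to a positive constant,
$$\varphi\left(\begin{smallmatrix}t&b\\0&1\end{smallmatrix}\right)=\int_{F^n}\psi(xb)S(x,t)\,dx,\qquad S(x,t)=|t|^{1/2}\langle R'(p_0)f_1^{xt},f_2^x\rangle,\qquad p_0=h_xth_{xt}^{-1}.$$
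On the support of $S$, the vectors $x$ and $xt$ stay in compact subsets of $F^n\setminus\{0\}$, and $\det t$ stays in a compact subset of $F^\times$. After a partition of unity, we may choose $h_x$ and $h_{xt}$ smoothly there. Then $\|p_0\|\asymp\|t\|$, and at an infinite place the derivatives of $(xt,p_0)$ with respect to $(x,t)$ grow polynomially.

By induction, $S$ is Schwartz–Bruhat on $F^n\times M_n(F)$ and depends continuously on $(f_1,f_2)$. The same then holds for its partial Fourier transform $\varphi$.

Finally, for $t\in N$, integration against $\overline\psi(b_n)\,db$ gives $S(e_n,t)$. This is the $R'$-coefficient of the restrictions of the $|h|^{-1/2}f_i$ to $P'$. The identity follows by induction. ∎

**Theorem D3:** *Let $f_1,f_2\in L^2(\psi)$ be continuous, and let $\eta\in C_c^\infty(F^\times)$ with $\eta(1)=1$. If $\Phi(p)=\eta(\det p)\langle R(p)f_1,f_2\rangle$ is Schwartz–Bruhat, then*
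$$\mathcal G(\Phi)=-\int_{N\backslash G}\log|h|\,f_1(h)\overline{f_2(h)}\,dh .$$

**Proof:** We claim that
$$\int_{N^+}\Phi(h'^{-1}zh)\overline\psi(z)\,dz=c_2\,\eta(\det h/\det h')\,f_1(h)\overline{f_2(h')}. \tag{6}$$
For $f_i\in\mathcal D(\psi)$, this is Lemma D2 applied to $R(h)f_1$ and $R(h')f_2$.

In general, integrate both sides against $\overline{f_3(h)}f_4(h')$ with $f_3,f_4\in\mathcal D(\psi)$. The left side unfolds to
$$\int_P\Phi(p)\,\overline{\langle R(p)f_3,|h|f_4\rangle}\,dp,$$
with $dp$ the right Haar measure. The second factor is integrable by Lemma D2. So both integrated expressions are continuous in $(f_1,f_2)\in L^2\times L^2$, and they agree by density. Both sides of (6) are continuous functions, so (6) holds everywhere.

Now put $h'=h$ and apply Theorem D1. We obtain $\int\ell(|\Delta|)\widetilde\Phi=c_1c_2\int\ell(|h|)f_1\overline{f_2}$. For $\ell=1$ the left side is $\Phi(1)=\langle f_1,f_2\rangle$. Hence $c_1c_2=1$. ∎

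## E. Additive convolution and the conductor operator

We need to write Kirillov functions as superpositions of translates of finitely many compactly supported ones. Call a family of smooth $\psi$-equivariant functions *bounded* in the following cases.

- At an infinite place: each right derivative, including that of order zero, is $O(\langle a\rangle^{-M})$ at $ak$ for every $M$, uniformly in the family.
- At a finite place: the functions are uniformly bounded, are fixed by a common open subgroup, and vanish when $\langle a\rangle$ exceeds a common constant.

Fix a smooth dyadic partition $1=\sum_{j\ge0}\eta_j(u)$ of $(0,\infty)$. Here $\eta_0$ is supported in $[\frac12,\infty)$, and $\eta_j(u)=\eta_1(2^{j-1}u)$ is supported in $[2^{-j-1},2^{-j+1}]$ for $j\ge1$. Let $f$ be in $\kappa V$ or $\kappa^\vee V$. By (3), the families $\eta_j(|h|)f$ and $\eta_j(|h|)\log|h|\,f$ are bounded.

**Lemma E1:** *Let $(f_j)_{j\ge0}$ be a bounded family, with $f_j$ supported in $|h|\ge2^{-j-1}$, and let $r\ge0$. There are finitely many $\psi$-equivariant functions $\varphi_i$, independent of $j$, compactly supported modulo $N$ and of class $C^r$ (locally constant at a finite place), such that*
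$$f_j=\sum_i\int_G R(t^{-1})\varphi_i\,d\mu_{ij}(t).$$
*The complex measure $\mu_{ij}$ is supported in $|t|\ge2^{-j-1}$, has compact support at a finite place, and satisfies*
$$\int(1+\|t\|)^M\,d|\mu_{ij}|(t)\ll_{M,r}2^{nj}\qquad\text{for every }M.$$

**Proof:** Suppose first that the place is infinite. Fix $\chi\in C_c^\infty(N)$ of integral $1$, and put $f_j^\natural(zak)=\chi(z)f_j(zak)$. Then $f_j(h)=\int_N\overline\psi(z)f_j^\natural(zh)\,dz$.

In the coordinates $(z,a,k)$, a right-invariant vector field on $G$ is a combination of invariant vector fields on the three factors, with coefficients polynomial in $z$ and in the $\alpha_i$. To check this, conjugate the Lie algebra element past $z$. Only its strictly lower triangular part $X$ needs attention. With $Y=a^{-1}Xa$, we have
$$X=a(Y-Y^*)a^{-1}+aY^*a^{-1}.$$
Here $Y-Y^*$ lies in the Lie algebra of $U$, and $aY^*a^{-1}$ in that of $N$. Both are polynomial in the $\alpha_i$.

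On the support of $f_j^\natural$ one has $\|zak\|\ll\langle a\rangle$. So for each $D$ in the enveloping algebra, $(D*f_j^\natural)(t)\ll(1+\|t\|)^{-M}$, uniformly in $j$.

A parametrix for a high power of an elliptic element writes the Dirac mass at $1$ as $u_1*D_1+u_2*D_2$, with $u_i\in C_c^r(G)$ and $D_i$ in the enveloping algebra. Take
$$\varphi_i(h)=\int_N\overline\psi(z)u_i(zh)\,dz,\qquad d\mu_{ij}=(D_i*f_j^\natural)(t)\,dt .$$
The Haar measure $dt$ is $|t|^{-n}$ times the additive measure, and the bound follows.

Suppose now that the place is finite. The $|\alpha_i|$ are bounded on the supports. So there is a compact open subgroup $Q_0\subset Q$ such that, for all relevant $a$, the group $a^{-1}Q_0a$ lies in a principal congruence subgroup fixing every $f_j$. Let $\varphi$ be equal to $\psi(z)$ on $zQ_0$, and zero outside $NQ_0$. Then
$$f_j(ak)\,R((ak)^{-1})\varphi=f_j\cdot\mathbf 1_{NQ_0ak}.$$
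The average of the right side over $k\in U$ is $c_af_j\mathbf 1_{NaU}$, where
$$c_a=\mathrm{vol}(U\cap Na^{-1}Q_0a)\gg\delta(a)\gg|a|^{n-1}.$$
Divide by $c_a$, and sum over the $O((j+1)^n)$ elements $a$ with bounded entries and $|a|\ge2^{-j-1}$. The resulting measure has mass $O((j+1)^n2^{(n-1)j})$, and $\|t\|$ is bounded on its support. ∎

Define self-adjoint operators on $\mathcal H$ by
$$A=\kappa^{-1}\log|h|\,\kappa,\qquad B=(\kappa^\vee)^{-1}\log|h|\,\kappa^\vee .$$
By (3), their domains contain $V$. The **conductor operator** is $H=A+B$ on $V$. Conjugation by $\rho(t)$, $t\in G$, adds $\log|t|$ to $A$ and subtracts it from $B$. Hence $H$ commutes with $G$.

**Theorem E2:** *For every $v\in V$ the admissible vectors are dense in $\mathcal H$, and $\mathcal G*v=-Bv$. In the same sense, $\int\mathcal G(X)\rho(1+X)v\,dX=-Av$.*

**Proof:** We have
$$\langle\rho(p^\top)v,v'\rangle=\overline{\langle R(p)\kappa^\vee v',\kappa^\vee v\rangle}.$$
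The distribution $\mathcal G$ is real, and is unchanged when $\psi$ is replaced by $\overline\psi$. So Theorem D3 gives $\mathcal G(\Phi)=-\langle Bv,v'\rangle$ for every admissible $v'$.

We show that $v'$ is admissible if $\kappa^\vee v'\in\mathcal D(\overline\psi)$. Because of the factor $\eta(\det p)$, only finitely many pieces $\eta_j(|h|)\kappa^\vee v$ contribute. By Lemma E1, each piece contributes integrals against $\overline{\mu_{ij}}$ of the functions $p\mapsto\langle R(tp)\kappa^\vee v',\varphi_i\rangle$.

At a finite place, Lemma D2 now suffices. At an infinite place, fix a Schwartz seminorm. By the continuity in Lemma D2, it is finite on these functions when $r$ is large, and it grows polynomially in $\|t\|$ and $\|t^{-1}\|$. Since $|t|$ is bounded below on the support of $\mu_{ij}$, this growth is integrable.

The proof for $A$ is the same, with $\kappa$ in place of $\kappa^\vee$. ∎

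For $m=n+1$, the two terms of $H$ combine. With $\zeta=\left(\begin{smallmatrix}\xi&y\\x&*\end{smallmatrix}\right)$,
$$\Delta(\xi,x)\,\Delta(\xi^\top,y^\top)=\pm\mathrm{Res}\,\zeta. \tag{7}$$
Indeed, both sides are invariant under conjugation by $GL_n$. For diagonal $\xi$, both equal $\pm\prod_ix_iy_i\prod_{i\ne j}(\xi_i-\xi_j)$. On $M_{n+1}(F)$ with the trace pairing, the Fourier transforms of $\log|\Delta(\xi,x)|$ and $\log|\Delta(\xi^\top,y^\top)|$ are copies of $-\mathcal G$ carried by $\mathfrak p$ and $\mathfrak p^\top$. Thus $H$ is additive convolution with the Fourier transform of $\log|\mathrm{Res}|$.

## F. Spectral analysis and the conductor of a pair

Put $H(s,\pi\times\sigma)=-\gamma'(s)/\gamma(s)$. Iterated commutators with $A$ are understood, up to powers of $i$, as derivatives of $e^{i\tau A}He^{-i\tau A}$ at $\tau=0$.

**Theorem F1:** *The conductor operator is essentially self-adjoint on $V_0$ and on $V$. In the Whittaker–Plancherel decomposition of $\kappa\mathcal H$, its closure is multiplication by $H(\frac12,\pi\times\sigma)$. It is bounded below. The commutators $[A,H]$, $[A,[A,H]],\dots$ are bounded, and their spectral functions are the successive derivatives of $H(s,\pi\times\sigma)$ at $s=\frac12$.*

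**Proof:** By (4), the unitary operator $\Gamma=J\kappa^\vee\kappa^{-1}$ is multiplication by $\pm\gamma(\frac12,\pi\times\sigma)$. Since $J$ inverts $|h|$,
$$\kappa\,e^{i\tau A}e^{i\tau B}\kappa^{-1}=|h|^{i\tau}\,\Gamma^{-1}|h|^{-i\tau}\,\Gamma .$$
Conjugating a multiplier by $|h|^{i\tau}$ replaces $\sigma$ by $\sigma|\cdot|^{i\tau}$. So this operator is multiplication by $\gamma(\frac12)/\gamma(\frac12+i\tau)$.

For $v\in V$, the derivative of $e^{i\tau A}e^{i\tau B}v$ at $0$ exists in norm and equals $iHv$. Compare this with the pointwise derivative of the multiplier. It follows that $H$ is a restriction of the operator $\overline H$ of multiplication by
$$H(\tfrac12,\pi\times\sigma)=\mathfrak f\log q+2\,\mathrm{Re}\frac{L'}{L}(\tfrac12),$$
the first term being absent at an infinite place. This function is real, so $\overline H$ is self-adjoint.

The closure of $(\overline H\pm i)V_0$ is stable under $G$. By multiplicity one, the projection onto it is a multiplier, so it commutes with $(\overline H\pm i)^{-1}$. This closure therefore contains $V_0$, and is all of $\mathcal H$. This proves essential self-adjointness.

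Finally, $\theta=\theta(\pi)<\frac12$ for every tempered $\sigma$. The description of $L$ in Section B shows that $\mathrm{Re}\,L'/L$ is bounded below on the critical line, and that each derivative of $L'/L$ is bounded there, uniformly in $\sigma$. Since $e^{i\tau A}\overline He^{-i\tau A}$ is multiplication by $H(\frac12+i\tau,\pi\times\sigma)$, the remaining statements follow. ∎

The next statement is the analogue for pairs of Weil's conductor integral [Bu99, Theorem E1]. A formula of a different nature, in terms of simple types, is in [BHK98].

**Theorem F2:** *Let the place be finite, let $\pi$ be a supercuspidal representation of $GL_{n+1}(F)$, and let $\sigma$ be a representation of $G$. The Bernstein component of $V|_G$ attached to $\sigma^\vee$ is nonzero. For any unit vector $v$ in it, put $\Phi(X)=\langle\pi(1+X)v,v\rangle$ if $|\det(1+X)|=1$, and $\Phi(X)=0$ otherwise. Then, with $\widetilde\Phi$ the Fourier transform on $M_{n+1}(F)$,*
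$$\mathfrak f(\pi\times\sigma)\log q=\int_{M_{n+1}(F)}\log|\mathrm{Res}\,\zeta|\ \widetilde\Phi(\zeta)\,d\zeta .$$

**Proof:** Here $V=V_0$, and $\Psi(\frac12,\kappa\,\cdot,\cdot)$ is a nonzero invariant pairing of $V$ with $\sigma$. So the component is nonzero.

The transform of $\kappa v$ is supported on representations $\sigma'$ with the same inertial support as $\sigma$. For these, $L(s,\pi\times\sigma')=1$. Moreover $\mathfrak f(\pi\times\sigma')=\mathfrak f(\pi\times\sigma)$, because $\gamma$ is multiplicative over the cuspidal support [JPSS83]. Theorem F1 gives $Hv=\mathfrak f\log q\cdot v$.

The function $\Phi$ is locally constant with compact support. By Theorem E2 and (7), the integral equals $\langle Hv,v\rangle$. ∎

## G. Leaving the tempered spectrum

To pair $Hv$ with a non-tempered Whittaker function, we need more than square integrability. By (2), the exponents in the next theorem cover the whole generic unitary dual.

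**Theorem G1:** *Let $\pi$ be tempered and $v\in V$. Then $\Omega^\beta\kappa Hv\in L^2(\psi)$ for every $\beta<\frac12$. For every $\sigma$, tempered or not, and for $\theta(\sigma)<\mathrm{Re}\,s<1-\theta(\sigma)$,*
$$\Psi(s,\kappa Hv,W)=H(s,\pi\times\sigma)\,\Psi(s,\kappa v,W),$$
*with absolutely convergent integrals.*

**Proof:** For $\kappa Av$ the weighted bound follows from (3). For $B$, put
$$f_j=\eta_j(|h|)\log|h|\,\kappa^\vee v,\qquad v_j=(\kappa^\vee)^{-1}f_j .$$
Then $Bv=\sum v_j$ in $\mathcal H$. We prove two estimates for $\kappa v_j$ and interpolate between them. Norms are those of $L^2$.

*First estimate.* Lemma E1 gives
$$v_j=\sum_i\int\rho(t^\top)\,v^{(i)}\,d\mu_{ij}(t),\qquad v^{(i)}=(\kappa^\vee)^{-1}\varphi_i .$$
At a finite place, the $v^{(i)}$ and $v_j$ belong to $V$.

At an infinite place, $V$ is the intersection of a sequence of Sobolev spaces in $\mathcal H$. On each of them the norm of $\rho(t)$ grows polynomially in $\|t\|$ and $\|t^{-1}\|$. By the closed graph theorem, $(\kappa^\vee)^{-1}$ is continuous from smooth functions with a given compact support modulo $N$ into $V$. The supports of the $\varphi_i$ can be chosen independently of $r$. So the $v^{(i)}$ lie in any prescribed Sobolev space once $r$ is large, and then so does $v_j$. Hence $v_j\in V$ here too.

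Given $M$, (3) shows that $\omega^M\kappa v^{(i)}\in L^2$ when $r$ is large. By (1) and the bound on $\mu_{ij}$,
$$\|\omega^M\kappa v_j\|\ll\sum_i\int|t|^{-M}(1+\|t\|)^{nM}\,d|\mu_{ij}|(t)\ll2^{(M+n)j}. \tag{8}$$
The point is that the loss $2^{nj}$ does not depend on $M$.

*Second estimate.* Fix $0\le c<\frac12$. Then $|\gamma(\frac12-c,\pi\times\sigma')|^{-1}$ is bounded uniformly in tempered $\sigma'$. At a finite place it equals $q^{-\mathfrak fc}\,|L(\frac12-c)/L^\vee(\frac12+c)|$. At an infinite place it is a product of factors $|\Gamma_{\mathbb R}(\frac12-c+\mu)/\Gamma_{\mathbb R}(\frac12+c+\overline\mu)|$ with $\mathrm{Re}\,\mu\ge0$, which are bounded by Stirling's formula.

Apply (4) at $s=\frac12-c$, then the Whittaker–Plancherel theorem, then (3). This gives
$$\big\||h|^{-c}\kappa v_j\big\|\ll\big\||h|^{c}f_j\big\|\ll2^{-(c+1/2-\varepsilon)j}. \tag{9}$$

*Interpolation.* Let $0<\beta<\frac12$. Put $\lambda=2\beta/M$ and $c=\beta/(1-\lambda)$, with $M$ so large that $c<\frac12$. Then $\Omega^\beta=(\omega^M)^\lambda(|h|^{-c})^{1-\lambda}$. Hölder's inequality, (8) and (9) give
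$$\|\Omega^\beta\kappa v_j\|\ll2^{j\,[\beta+n\lambda-(1-\lambda)(1/2-\varepsilon)]}.$$
The bracket is negative for $M$ large and $\varepsilon$ small. So $\sum\kappa v_j$ converges in the weighted norm, which proves the first assertion.

Let $s$ be in the stated strip. By (2) and $\Omega\ge|h|^{\pm1}$, we may integrate this series term by term. Apply (4) to each $v_j$, and use $\sum Jf_j=-\log|h|\cdot J\kappa^\vee v$. We obtain
$$\Psi(s,\kappa Bv,W)=\pm\gamma(s)^{-1}\sum_j\Psi(s,Jf_j,W)=-\gamma(s)^{-1}\frac{\partial}{\partial s}\big(\gamma(s)\Psi(s,\kappa v,W)\big).$$
It remains to add $\Psi(s,\kappa Av,W)=\frac\partial{\partial s}\Psi(s,\kappa v,W)$. ∎

## H. Proof of the Explicit Formula

Write $H_\pi=\kappa H\kappa^{-1}$ on $\mathcal D(\psi)$. Write $Z_\pi(g)$ for the expression (5), which makes sense for any local $\pi$ and $\sigma$. Let $(v,W)$ be a test pair for $g$, and put $f=\kappa v$.

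The operator $H:V\to\mathcal H$ commutes with $G$, and at an infinite place it is continuous by (3). So $H_\pi f$ is a smooth vector of $L^2(\psi)$, hence a smooth function. By Theorem E2,
$$\kappa(\mathcal G*v)=\log|h|\,f-H_\pi f .$$
Theorem C1 therefore amounts to the identity
$$\int_{|h|=1}H_\pi f\cdot W=-Z_\pi(g), \tag{10}$$
together with absolute convergence.

**First step: $\pi$ tempered, $\sigma$ arbitrary.** By Theorem G1, $H_\pi f\cdot W$ is integrable on $N\backslash G$. At an infinite place so is its derivative along the centre, since $H_\pi$ commutes with $G$. Hence the integral
$$I(u)=\int_{|h|=u}H_\pi f\cdot W$$
converges absolutely for every $u$, and is continuous in $u$. On the critical line, Theorem G1 reads
$$\int I(u)u^{s-1/2}d^*u=H(s,\pi\times\sigma)\int g(u)u^s\,d^*u .$$
It follows that
$$I(1)=\frac1{2\pi i}\int_{(1/2)}H(s,\pi\times\sigma)\,\widehat g(s)\,ds .$$
At an infinite place this is Mellin inversion. At a finite place, expand $H(s,\pi\times\sigma)=\sum_jH_jq^{-js}$ on the critical line; both sides then equal $\sum_jH_jg(q^j)$.

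Since $\theta=\theta(\sigma)<\frac12$, both contours in (5) can be moved to the critical line. This gives (10).

**Second step: $\pi$ arbitrary.** The strip in (4) may now be empty, so we use the additivity of logarithmic derivatives instead. Write $\pi=\delta_1|\cdot|^{b_1}\times\dots\times\delta_r|\cdot|^{b_r}$, with $\delta_i$ on $GL_{d_i}$. Let $\mathbf 1_d$ be the tempered principal series $1\times\dots\times1$ of $GL_d$. Consider the formal combination
$$\sum_i\Big[(\delta_i\times\mathbf 1_{m-d_i})-\frac{m-d_i}m\,\mathbf 1_m\Big]|\cdot|^{b_i}=\sum_l\lambda_l\,\pi_l|\cdot|^{s_l}.$$
Each $\pi_l$ is a tempered representation of $GL_m(F)$, and $|s_l|<\frac12$. By multiplicativity, for every representation $\sigma'$ of $G$,
$$\frac{L'}{L}(s,\pi\times\sigma')=\sum_l\lambda_l\frac{L'}{L}(s+s_l,\pi_l\times\sigma').$$
The same relation holds for the logarithmic derivatives of $\epsilon(s)$ and of $L^\vee(1-s)$. It has two consequences.

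First, translating the contours in (5) by $s_l$ crosses no pole, so
$$Z_\pi(g)=\sum_l\lambda_l\,Z_{\pi_l}(u^{-s_l}g). \tag{11}$$

Second,
$$H_\pi f=\sum_l\lambda_l\,|h|^{s_l}H_{\pi_l}(|h|^{-s_l}f). \tag{12}$$
To see this, note that by Theorem G1 each function $|h|^{s_l}H_{\pi_l}(|h|^{-s_l}f)$ stays in $L^2$ after multiplication by a small power of $\Omega$. Its transform at a tempered $\sigma'$ is $H(\frac12+s_l,\pi_l\times\sigma')$ times that of $f$. By Theorem F1, the two sides of (12) have the same Whittaker–Plancherel transform. Both are smooth, so they agree everywhere.

Finally, $|h|^{-s_l}f$ and $W$ form a test pair for $u^{-s_l}g$, relative to $\pi_l$. Apply the first step to each term of (12) on the slice $|h|=1$, and sum using (11). This proves (10), with absolute convergence, and completes the proof of Theorem C1. ∎

## I. Notes

**A.** The derivation of the spectral function by conjugating $\log|h|$ with $\Gamma$ is Burnol's idea, as is the use of invariance to prove self-adjointness ([Bu99], [Bu00a], [Bu00b]). The combination of the local functional equation with the Whittaker–Plancherel theorem is used to study analytic conductors in [JN19].

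**B.** The polynomial $\Delta$ is the classical semi-invariant of the coadjoint action of the affine group [Ra78]. Multiplication by $|h|^{\pm1}$ is, depending on conventions, the formal degree operator of Duflo and Moore [DM76]. A quantization of this group is studied in [BGNT26]. The two determinants in (7), and slices like $\Sigma$, occur in Zhang's analysis of Rankin–Selberg relative characters near the identity [Zh14].

**C.** The convolution $\mathcal G*v$ is a weak integral, and it is performed before the integration over $|h|=1$. For $n>1$ we do not assert that these two operations can be exchanged.

**D.** By linearity, the formula extends to products and quotients of Rankin–Selberg $L$-functions. We prove nothing for Langlands $L$-functions not known to be of this form, and nothing about Weil positivity.
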